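\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\title{Canonical realization of spacetime diffeomorphisms\\ by the constraints of 4-D vacuum general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a local Hamiltonian formulation of complex, or real Riemannian, vacuum GR whose constraints generate the Einstein evolution and close off shell without structure functions. It holds on an open set of Petrov type I data and uses no matter or symmetry reduction. The constraints realize the whole algebra of gauge transformations and spacetime diffeomorphisms, including its temporal part. For real Lorentzian data we find a Hamiltonian constraint which commutes with itself on the entire ADM phase space. It depends on a background frame, and we prove that it has no local, spatially covariant replacement near flat data.
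\end{abstract}

\section{Introduction}

The symmetries of general relativity (GR) form a Lie algebra, but the constraints of its 3+1 formulation do not. On a spacetime $\Sigma\times R$, the bracket of vector fields has the parts
\begin{gather}
[\vec M,\vec N]=(M^i\partial_iN^j-N^i\partial_iM^j)\partial_j,\qquad
[\vec N,N\partial_0]=(N^i\partial_iN)\partial_0-N\dot N^i\partial_i,\nonumber\\
[M\partial_0,N\partial_0]=(M\dot N-N\dot M)\partial_0 .\label{LIE}
\end{gather}
The Hamiltonian and momentum constraints obey instead \cite{TEITEL}
\begin{gather}
\{\vec H[\vec M],\vec H[\vec N]\}=\vec H\bigl[[\vec M,\vec N]\bigr],\qquad
\{\vec H[\vec N],H[N]\}=H[N^i\partial_iN],\nonumber\\
\{H[M],H[N]\}=\vec H\bigl[q^{ij}(M\partial_jN-N\partial_jM)\partial_i\bigr].\label{DIRAC}
\end{gather}
The last bracket contains the spatial metric, and it gives a spatial transformation where (\ref{LIE}) gives a temporal one.

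Ita \cite{ITA} studied this mismatch for $SO(3,C)*Diff$, the algebra of gauge transformations and spacetime diffeomorphisms. He showed that a connection carries an off-shell representation of this algebra, and that the Capovilla--Dell--Jacobson (CDJ) matrix $\Psi_{ab}$ \cite{CDJ} carries one of its spatial part. He left three questions open. Does the temporal part act on $\Psi_{ab}$? Is there a formulation of GR in which the Hamiltonian constraints close among themselves? Can the whole algebra be realized by Poisson brackets? In \cite{ITA2,ITA3} he obtained closure of the Hamiltonian constraints, with structure functions, after restricting to diagonal connections and dropping the Gauss law. Equivalence of that model to GR is left open in \cite{ITA3}.

To compare other approaches we need two terms. An expression is \emph{local} if it depends smoothly on finitely many spatial derivatives of the fields at a point. A Hamiltonian constraint is \emph{regular} if, at solutions of the constraints, it generates a hypersurface deformation whose lapse is a nowhere vanishing multiple of the smearing function.

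Isham and Kucha\v r \cite{IK} realized (\ref{LIE}) by adding four embedding variables and their momenta. Other enlarged phase spaces are used in \cite{SAV,KOU}. The gravitational constraints there still obey (\ref{DIRAC}). General abelianization arguments \cite{HT,HK} do not give local expressions, and clock variables give constraints which commute up to terms quadratic in the constraints \cite{DITT}. For tetrads, covariant translations replace the structure functions by curvature terms \cite{HEHL}. Recent formulations and reviews also retain structure functions \cite{NUR,ANA}.

Two results come closer to ours. Brown and Kuchař \cite{BK} found that $H^2-q^{ij}H_iH_j$ and $H_i$ form a true Lie algebra, and this was generalized in \cite{KR,MARK}. However, they observed that the flow of their constraint vanishes on vacuum solutions, so it is not regular. Gambini and Pullin \cite{GP} abelianized the Hamiltonian constraint in spherical symmetry by taking a linear combination with the momentum constraint. The method extends to certain Gowdy models \cite{GOWDY}, but it uses a distinguished component of the extrinsic curvature, which the full theory lacks \cite{BBR}.

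We answer all three questions of \cite{ITA} in the affirmative on an open set of data. To our knowledge this is the first formulation of full vacuum GR whose constraints are local, regular and free of structure functions. The main observation is that when $\Psi_{ab}$ is diagonal and the connection is left arbitrary, the symplectic form can be inverted algebraically.

Section 2 establishes this fact and derives the algebra of constraints. Section 3 constructs the generators of $SO(3,C)*Diff$. Section 4 treats real Lorentzian metric variables, and Section 5 discusses the scope of the results. Appendix A obtains the clock momentum of Section 3 from the Ashtekar variables.

Our conventions are as follows. Indices $a,b,\dots$ are internal, $i,j,\dots$ are spatial and $\mu,\nu$ refer to spacetime. Repeated indices are summed, except that internal sums are shown explicitly in formulas containing the eigenvalues $\psi_a$ or their variations $\chi_a$. We take $\Sigma$ closed and oriented. Since everything is local, one may equally use an open region and compactly supported smearing functions. For a symplectic form $\Omega$ we set $\Omega(Y,X_f)=Yf$ and $\{g,f\}=X_fg$. In Sections 2 and 3 the fields are complex, as in \cite{ITA}. The same formulas with real fields describe Riemannian GR.

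\section{The eigenframe of the CDJ matrix}

Let $A^a$ be the Ashtekar connection \cite{ASH}, with curvature $F^a=dA^a+\frac12\epsilon_{abc}A^b\wedge A^c$ and magnetic field $B^i_a$. Let $E^a$ be the two-form dual to the densitized triad $\widetilde\sigma^i_a$. The symplectic potential is $\int E^a\wedge\delta A^a$, and the Gauss and vector constraints are
\begin{equation}
G_a=DE^a,\qquad \vec H[\vec N]=\int E^a\wedge\iota_{\vec N}F^a .
\end{equation}
Where $B$ and $\widetilde\sigma$ are invertible, write $E^a=\Psi_{ab}F^b$. The vector constraint then says that $\Psi$ is symmetric, and the Hamiltonian constraint is a nonzero multiple of \cite{CDJ}
\begin{equation}
h=\Lambda+\mathrm{tr}\,\Psi^{-1}.
\end{equation}
On solutions, the trace-free part of $\Psi^{-1}$ is the self-dual Weyl curvature.

A symmetric matrix with distinct eigenvalues has an orthonormal eigenframe, unique up to a finite group. We work where this frame can be chosen smoothly, as it can on any simply connected region. In this frame $\Psi=\mathrm{diag}(\psi_1,\psi_2,\psi_3)$. We call the fields $(A,\psi)$ \emph{admissible} if at every point
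\begin{equation}\label{ADMIS}
\det B\neq0,\qquad \det(A^a_i)\neq0,\qquad \psi_1,\psi_2,\psi_3\ \hbox{are nonzero and distinct}.
\end{equation}
The condition on $A$ has an invariant meaning because it refers to the eigenframe. Restricted to diagonal $\Psi$, the action proposed in \cite{ITA} is
\begin{equation}\label{IDIAG}
I_{diag}=\int dt\int_\Sigma\Bigl(\sum_a\psi_aF^a\wedge\dot A^a+\sum_aA^a_0G_a-\mu h\Bigr),
\end{equation}
where the three-form $\mu$ is the lapse times a nonvanishing density. This action appears in \cite{ITA2}, as a step before the truncation mentioned above. We keep all nine components of $A^a_i$ and the multipliers $A^a_0$. Define
\begin{equation}\label{THETA}
\theta=\int\sum_a\psi_aF^a\wedge\delta A^a,\qquad h[\mu]=\int\mu h,\qquad
\mathcal D[\vec N]=-\int\sum_a(\iota_{\vec N}A^a)G_a .
\end{equation}
The outcome of this section is the following statement, which the subsections prove.

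\medskip\noindent\textbf{Result 1.} \emph{The form $\Omega=\delta\theta$ defines local Poisson brackets on an open set $\Gamma$ of the twelve fields $(A^a_i,\psi_a)$. This set contains every admissible solution of the constraints. Everywhere on $\Gamma$,}
\begin{gather}
\{\mathcal D[\vec M],\mathcal D[\vec N]\}=\mathcal D\bigl[[\vec M,\vec N]\bigr],\qquad
\{\mathcal D[\vec N],h[\mu]\}=h[L_{\vec N}\mu],\nonumber\\
\{h[\mu],h[\mu']\}=0 .\label{RES1}
\end{gather}
\emph{The constraint $h$ is regular. The admissible solutions of (\ref{IDIAG}) are exactly the admissible solutions of the Ashtekar equations, written in the eigenframe, up to a redefinition of the multipliers.}

\subsection{The symplectic form}

Put $P_{ab}=D\Psi_{ab}$. This symmetric matrix of one-forms has the entries
\begin{equation}\label{P}
P_{11}=d\psi_1,\qquad P_{12}=(\psi_1-\psi_2)A^3,
\end{equation}
and their cyclic permutations. By the Bianchi identity, $G_a=P_{ab}\wedge F^b$.

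Let $X=(\alpha^a,\chi_a)$ and $X'=(\alpha'^a,\chi'_a)$ be variations of $(A^a,\psi_a)$. Since $\delta F^a=D\alpha^a$, the terms of $\Omega(X',X)$ which differentiate a variation are
\begin{equation}
\int\Psi_{ab}\bigl(D\alpha'^b\wedge\alpha^a-D\alpha^b\wedge\alpha'^a\bigr)
=\int\Psi_{ab}\,D(\alpha'^a\wedge\alpha^b)=\int P_{ab}\wedge\alpha^a\wedge\alpha'^b .
\end{equation}
The first equality uses the symmetry of $\Psi$. Hence $\Omega=\int\omega$, with
\begin{equation}\label{OMEGA}
\omega(X',X)=\sum_a\Bigl[\chi'_a\,F^a\wedge\alpha^a-\Bigl(\chi_aF^a-\sum_bP_{ab}\wedge\alpha^b\Bigr)\wedge\alpha'^a\Bigr].
\end{equation}
No derivative of $X$ or $X'$ remains. Thus $\omega$ is an antisymmetric $12\times12$ matrix at each point, whose entries are polynomials in the fields and their first derivatives. A similar structure occurs in higher-dimensional Chern--Simons theory \cite{BGH}.

Let $\Gamma$ be the set of admissible fields for which this matrix is everywhere invertible. Following \cite{FJ}, we obtain the brackets of the twelve fields $z^I$ by inverting it:
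\begin{equation}\label{BRACKET}
\{z^I(x),z^J(y)\}=\omega^{IJ}(x)\,\delta^{(3)}(x,y).
\end{equation}
The matrix $\omega^{IJ}$ is antisymmetric and rational in $z$ and $\partial_iz$. Every local functional therefore has a local Hamiltonian vector field. The Jacobi identity holds because $\Omega$ is exact.

\subsection{Nondegeneracy on the constraint surface}

We show that $\omega$ is invertible at any point where (\ref{ADMIS}) holds and $G_a=0$. By (\ref{OMEGA}), a null vector satisfies
\begin{equation}\label{NULL}
F^b\wedge\alpha^b=0,\qquad \sum_aP_{ab}\wedge\alpha^a=\chi_bF^b\qquad\hbox{for each }b .
\end{equation}
In a chart, let $f^a$ be the coframe dual to the vectors $B^i_a\partial_i$, so that $F^a=\frac12(\det B)\epsilon_{abc}f^b\wedge f^c$. Expand $\alpha^a=\alpha_{ad}f^d$ and $P_{ab}=P_{abc}f^c$. The Gauss law reads $P_{abb}=0$. The first equation of (\ref{NULL}) says that $\alpha_{ad}$ has zero diagonal. The second implies that
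\begin{equation}
K_{be}=P_{abc}\,\alpha_{ad}\,\epsilon_{cde}
\end{equation}
is diagonal. In particular its antisymmetric part vanishes:
\begin{equation}
0=\epsilon_{beg}K_{be}=P_{abg}\alpha_{ab}-P_{abb}\alpha_{ag}=P_{abg}\alpha_{ab}.
\end{equation}
By (\ref{P}), this is the equation
\begin{equation}
(\psi_1-\psi_2)(\alpha_{12}+\alpha_{21})A^3+\hbox{cyclic}=0 .
\end{equation}
The $A^a$ are independent and the eigenvalues are distinct, so $\alpha_{ad}$ is antisymmetric. Write $\alpha_{ad}=\epsilon_{adg}w_g$. Then
\begin{equation}
K_{be}=P_{aba}w_e-P_{ebc}w_c=-P_{bec}w_c .
\end{equation}
By (\ref{P}) again, the vanishing of the off-diagonal entries says that all three $A^a$ annihilate the vector $w_cB^i_c\partial_i$. Hence $w=0$ and $\alpha=0$, and (\ref{NULL}) gives $\chi=0$. So every admissible solution of the Gauss law lies in $\Gamma$.

\subsection{The algebra of constraints}

Both $E^a$ and $F^a$ are two-forms, so the $\psi_a$ are spatial scalars.\footnote{The transformation law in \cite{ITA} has an extra term $-(\partial_mN^m)\Psi_{ab}$. It disappears when the density weight of $\widetilde\sigma^i_a$ is included.} The Lie derivative $L_{\vec N}$ acts on $\Gamma$ and preserves $\theta$. It is therefore generated by
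\begin{equation}
\theta(L_{\vec N})=\int E^a\wedge\bigl(\iota_{\vec N}F^a+D(\iota_{\vec N}A^a)\bigr)=\mathcal D[\vec N].
\end{equation}
The first term drops out because $\Psi_{ab}F^b\wedge\iota_{\vec N}F^a=\frac12\Psi_{ab}\,\iota_{\vec N}(F^a\wedge F^b)=0$ in three dimensions. Since $\det A\ne0$, the constraints $\mathcal D=0$ and $G_a=0$ are equivalent. The Gauss law has thus become the spatial diffeomorphism constraint, and the first two brackets of (\ref{RES1}) follow from covariance.

The function $h$ contains no derivatives of the $z^I$. By (\ref{BRACKET}) and antisymmetry,
\begin{equation}
\{h[\mu],h[\mu']\}=\int d^3x\,\mu\mu'\,\frac{\partial h}{\partial z^I}\,\omega^{IJ}\frac{\partial h}{\partial z^J}=0 .
\end{equation}
This proves (\ref{RES1}) without using $h=0$ or $G_a=0$.

\subsection{Comparison with the Ashtekar equations}

Restricting an action can lose field equations, so equivalence must be checked. The surface $h=0=\mathcal D$ in $\Gamma$ consists of the admissible solutions of all seven Ashtekar constraints, written in the eigenframe. It remains to compare the flows at a point of this surface.

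On the Ashtekar phase space put $G[\eta]=\int\eta^aG_a$ and $\mathcal D[\vec N]=\vec H[\vec N]-G[\iota_{\vec N}A]$. The latter generates $L_{\vec N}$ and restricts to (\ref{THETA}). The general Ashtekar Hamiltonian is
\begin{equation}
\mathcal K=h[\mu]+\mathcal D[\vec N]+G[\eta].
\end{equation}
The Ashtekar constraints are first class, so the flow of $\mathcal K$ preserves the vector constraint. Hence $\delta\Psi$ is symmetric. The term $\mathcal D[\vec N]$ contributes only to the diagonal of $\delta\Psi$. The term $G[\eta]$ contributes $(\psi_1-\psi_2)\eta^3$ to $\delta\Psi_{12}$, and cyclically. Consequently there is exactly one value $\eta=\eta(\mu)$ for which the flow is tangent to $\Gamma$, and it is independent of $\vec N$.

A Hamiltonian vector tangent to a symplectic submanifold is the Hamiltonian vector of the restricted function. On $\Gamma$ we have
\begin{equation}\label{SHIFT}
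\mathcal K=h[\mu]+\mathcal D[\vec N'],\qquad N'^i=N^i-(A^{-1})^i_a\,\eta^a(\mu).
\end{equation}
Field dependence of the multipliers does not affect the flows on the constraint surface. The map $(\mu,\vec N)\mapsto(\mu,\vec N')$ is a bijection. So the Ashtekar evolutions which remain in the eigenframe coincide with the evolutions of (\ref{IDIAG}), where $A^a_0=\iota_{\vec N'}A^a$. The multiplier $\mu$ is unchanged, so $h$ is regular. This completes the proof of Result 1.

For $\vec N'=0$ the Ashtekar Hamiltonian is $h[\mu]+\vec H[\vec N]$, with no Gauss term. Thus $h$ moves the slice along the common kernel of the three spacetime one-forms $A^a$ of the Weyl eigenframe. Unlike the normal, this direction does not depend on the slice.

\section{Canonical generators of $SO(3,C)*Diff$}

To produce the time derivatives in (\ref{LIE}) we need a clock. We use $T=\psi_1$, following the use of curvature scalars as coordinates in \cite{KOMAR}. By (\ref{BRACKET}),
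\begin{equation}
\{T,h[\mu]\}=Z\mu
\end{equation}
for a local density $Z$ of weight $-1$. We impose the open condition $Z\neq0$.

Solving $h=0$ algebraically for $\psi_3$ leaves eleven free fields. In place of the twelfth we take a three-form $\Pi$, and we call the resulting space $\Gamma_T$. This is a local instance of the coisotropic embedding of \cite{GOTAY}. We also restore the frame $O(x)\in SO(3,C)$, with momentum $J_a$. The fields in a general frame are
\begin{equation}
\mathbf A=OAO^{-1}-dO\,O^{-1},\qquad \mathbf\Psi=O\Psi O^{-1},
\end{equation}
where antisymmetric matrices are identified with vectors through the cross product. There are now eighteen fields, as in the Ashtekar theory. The symplectic potential is
\begin{equation}\label{BIGTHETA}
\Theta=\theta+\int\Pi\,\delta T+\int J_a(\delta O\,O^{-1})^a ,
\end{equation}
and the seven constraints are $\Pi$, $J_a$ and
\begin{equation}
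\mathcal D_i=-A^a_iG_a+\Pi\,\partial_iT+J_a(\partial_iO\,O^{-1})^a .
\end{equation}

Let $\xi^\mu(t,x)$ be a spacetime vector field and $\eta^a(t,x)$ a gauge parameter. They are smooth, and in the complex theory also holomorphic in $t$. As in \cite{IK}, we evaluate the parameters on the dynamical time, writing $\hat f(x)=f(T(x),x)$. Define
\begin{equation}\label{Q}
Q[\xi,\eta]=\int\bigl(\hat\xi^i\mathcal D_i-\hat\xi^0\,\Pi+\hat\eta^aJ_a\bigr).
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{The potential (\ref{BIGTHETA}) defines local Poisson brackets. The constraints $(\Pi,\mathcal D_i,J_a)$ describe GR on the nonempty open set of admissible data with $Z\ne0$, and $\Pi$ is regular. The generators (\ref{Q}) vanish together exactly on the constraint surface. Off shell they obey}
\begin{equation}\label{RES2}
\{Q[\xi,\eta],Q[\zeta,\lambda]\}=Q\bigl[[\xi,\zeta],\ \xi^\mu\partial_\mu\lambda-\zeta^\mu\partial_\mu\eta+\eta\times\lambda\bigr].
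\end{equation}

\subsection{The clock and its momentum}

We first check that the conditions can be met. By (\ref{OMEGA}), the vector $X_{h[\mu]}$ on $\Gamma$ is the unique solution of the algebraic equations
\begin{equation}\label{FLOW}
F^a\wedge\alpha^a=-\mu\,\psi_a^{-2},\qquad \chi_aF^a=\sum_bP_{ab}\wedge\alpha^b\qquad\hbox{for each }a .
\end{equation}
On a torus, take $A^a$ to be a nonzero constant multiple of $dx^a$, and take distinct nonzero constants $\psi_a$ with $h=0$. Then $F^1=A^2\wedge A^3$ and cyclically, so the data are admissible and $G_a=0$. For $\mu=A^1\wedge A^2\wedge A^3$ the solution of (\ref{FLOW}) has $\alpha^a=-\psi_a^{-2}A^a$ and
\begin{equation}
Z\mu=\chi_1=\frac{\psi_1-\psi_2}{\psi_2^2}+\frac{\psi_1-\psi_3}{\psi_3^2}=\Lambda+\psi_1\sum_a\psi_a^{-2}.
\end{equation}
This is nonzero for generic choices of the constants, and for all real ones if $\Lambda=0$. The latter case includes the Kasner data with distinct exponents. The conditions are open, so they hold for all nearby solutions of the constraints, with or without symmetry.

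At each point of $\Sigma$, the variations tangent to $h=0$ form a hyperplane in a symplectic vector space. The restriction of $\omega$ to it has a one-dimensional kernel, spanned by
\begin{equation}
v=X_{h[\mu]}/(Z\mu),\qquad vT=1 .
\end{equation}
The vector $v$ is local and independent of $\mu$. On $\Gamma_T$, with $\pi=\delta\Pi$, the symplectic matrix is
\begin{equation}\label{OMEGAT}
\omega(X',X)+\pi'\chi_1-\pi\chi_1' .
\end{equation}
Suppose $(X,\pi)$ is a null vector. Pairing with $\pi'$ gives $\chi_1=0$, and pairing with $X'=v$ gives $\pi=0$. Then $X$ is a multiple of $v$ with $\chi_1=0$, so it vanishes. Hence (\ref{OMEGAT}) is invertible, and the brackets are again of the form (\ref{BRACKET}).

From (\ref{OMEGAT}) we read off two Hamiltonian vector fields. The function $\int fT$ generates $\delta\Pi=-f$ and fixes the other fields. The function $\Pi[N]=\int N\Pi$ generates $Nv$ and fixes $\Pi$. Therefore
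\begin{equation}\label{PAIR}
\{T(x),T(y)\}=0,\quad\{\Pi(x),\Pi(y)\}=0,\quad\{T(x),\Pi(y)\}=\delta^{(3)}(x,y).
\end{equation}

\subsection{The subalgebra of time-independent transformations}

The last term of (\ref{BIGTHETA}) is the canonical potential of $T^*SO(3,C)$ at each point. The function $J[\eta]=\int\eta^aJ_a$ generates $\delta O=\eta O$ and $\delta J=\eta\times J$, and it fixes $\Gamma_T$. So it acts as the gauge transformation $\delta\mathbf A=-D\eta$, $\delta\mathbf\Psi=[\eta,\mathbf\Psi]$. The function $\mathcal D[\vec N]=\int N^i\mathcal D_i$ equals $\Theta(L_{\vec N})$ and generates $L_{\vec N}$ on all the fields.

On the constraint surface $\Pi=J_a=G_a=0$, so $(A,\psi)$ lies on the constraint surface of Section 2. There $\Pi[N]$ acts as $h[N/Z]$, $\mathcal D[\vec N]$ acts as before, and $J[\eta]$ changes the frame arbitrarily. Equivalence to GR and regularity now follow from Result 1.

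Collect the constraints as $c_A=(-\Pi,\mathcal D_i,J_a)$, and put $c[u]=\int u^Ac_A$ for $u^A=(u^0,u^i,\eta^a)$. For field-independent parameters, the actions just described and (\ref{PAIR}) give $\{c[u],c[u']\}=c\bigl[[u,u']\bigr]$, where
\begin{equation}\label{STATIC}
[u,u']^A=u^i\partial_iu'^A-u'^i\partial_iu^A+(0,0,\eta\times\eta')^A .
\end{equation}
These $c[u]$ are the generators (\ref{Q}) with time-independent parameters. Hence the common zero set of the $Q$ is the constraint surface.

\subsection{Closure under time-dependent transformations}

For any set of constraints with field-dependent parameters, the Leibniz rule gives
\begin{equation}\label{LEIBNIZ}
\{c[u],c[u']\}=c\bigl[[u,u']+\delta_{u'}u-\delta_uu'\bigr]+\iint c_A(x)c_B(y)\{u^A(x),u'^B(y)\}.
\end{equation}
Here $[u,u']$ and $\delta_uf=\{f,c[u]\}$ are computed with the parameters held fixed. Take $u=(\hat\xi,\hat\eta)$ and $u'=(\hat\zeta,\hat\lambda)$. They depend on the fields only through $T$, so the last term vanishes by (\ref{PAIR}). Also
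\begin{equation}\label{DELTAT}
\delta_uT=\hat\xi^i\partial_iT-\hat\xi^0 .
\end{equation}
For any function $f(t,x)$, the chain rule now gives
\begin{equation}
\hat\xi^i\partial_i\hat f-\delta_u\hat f
=\hat\xi^i\bigl(\widehat{\partial_if}+\widehat{\partial_0f}\,\partial_iT\bigr)-\widehat{\partial_0f}\,\bigl(\hat\xi^i\partial_iT-\hat\xi^0\bigr)
=\widehat{\xi^\mu\partial_\mu f}.
\end{equation}
Apply this to each component of $u'$, and then with $u$ and $u'$ interchanged. Equations (\ref{STATIC}) and (\ref{LEIBNIZ}) combine into (\ref{RES2}), which proves Result 2.

\subsection{Comparison with the spacetime algebra}

With the gauge parameters set to zero, (\ref{RES2}) contains
\begin{align}
\{Q[\vec N],Q[N\partial_0]\}&=Q\bigl[(N^i\partial_iN)\partial_0-N\dot N^i\partial_i\bigr],\nonumber\\
\{Q[M\partial_0],Q[N\partial_0]\}&=Q\bigl[(M\dot N-N\dot M)\partial_0\bigr].
\end{align}
These are the two brackets of (\ref{LIE}) which (\ref{DIRAC}) fails to reproduce. Since $T$ commutes with $A$, $\psi$ and $O$, the transformations $\delta=\{\,\cdot\,,Q[\xi,\eta]\}$ are
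\begin{equation}
\delta(A,\psi)=L_{\hat\xi^i\partial_i}(A,\psi)-\hat\xi^0v,\qquad \delta O=\hat\xi^i\partial_iO+\hat\eta\,O .
\end{equation}
By the Jacobi identity they satisfy $[\delta_1,\delta_2]=-\delta_{[1,2]}$, with the bracket on the right of (\ref{RES2}). So the pair $(\mathbf A,\mathbf\Psi)$, with $\mathbf\Psi$ symmetric and $h=0$, carries the whole of $SO(3,C)*Diff$. Neither the Gauss law nor any evolution equation is needed.

\section{The Lorentzian ADM constraints}

We turn to the real phase space $(q_{ij},p^{ij})$ with its usual brackets, and
\begin{equation}
H=q^{-1/2}\bigl(p^{ij}p_{ij}-\tfrac12p^2\bigr)-q^{1/2}(R-2\Lambda),\qquad H_i=-2\nabla_jp^j_i .
\end{equation}
An oriented three-manifold has a global frame. Fix one, refer all components and densities to it, and let $\partial_i$ denote differentiation along its vectors. Define
\begin{equation}\label{C}
C=q^{-1/2}\bigl(H+V^iH_i\bigr),\qquad V^i=\sqrt{q^{ii}}\quad(\hbox{no sum}).
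\end{equation}
The constraints $(C,H_i)$ are an invertible linear combination of $(H,H_i)$ for every metric, so $C$ is regular. The choice of $V$ is suggested by the gauge $g^{11}=g^{22}=g^{33}=0$, in which three coordinates are null, as in \cite{ROV}. The density weight is that of the commuting but non-differentiable combination $q^{-1/2}(H\pm\sqrt{q^{ij}H_iH_j})$ of \cite{MARK}.

\medskip\noindent\textbf{Result 3.} \emph{(a) $\{C[N],C[M]\}=0$ on the entire ADM phase space.}

\emph{(b) On an open set meeting the constraint surface, local multiples of $C$ realize the algebra (\ref{LIE}) off shell.}

\emph{(c) For $\Lambda=0$, no local, spatially covariant combination of $H$ and $H_i$ is regular at flat data and closes on itself there, even if local structure functions are allowed.}

\subsection{The subalgebra of Hamiltonian constraints}

Put $n=q^{-1/2}N$, $m=q^{-1/2}M$ and $w_j=n\partial_jm-m\partial_jn$. The lapse and shift of $C[N]$ and $C[M]$ are $u=(n,nV)$ and $u'=(m,mV)$. They depend only on the metric, so the last term of (\ref{LEIBNIZ}) vanishes. From (\ref{DIRAC}),
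\begin{equation}\label{FROZEN}
[u,u']=\bigl(V^jw_j,\ (q^{ij}+V^iV^j)w_j\bigr).
\end{equation}
The metric varies by $\delta_{u'}q_{ij}=2mK_{ij}+L_{mV}q_{ij}$, where $K_{ij}$ is the extrinsic curvature. Write $\simeq$ for equality up to terms in which $m$ is undifferentiated. Then
\begin{gather}
\delta_{u'}q^{ij}\simeq-(V^iq^{jk}+V^jq^{ik})\partial_km,\nonumber\\
\delta_{u'}V^i\simeq-q^{ik}\partial_km,\qquad \delta_{u'}n\simeq-nV^k\partial_km .\label{VARY}
\end{gather}
The omitted terms enter $\delta_{u'}u$ through the product $nm$, so they cancel on antisymmetrization. What remains is
\begin{equation}
\delta_{u'}u-\delta_uu'=-\bigl(V^jw_j,\ (q^{ij}+V^iV^j)w_j\bigr).
\end{equation}
This cancels (\ref{FROZEN}) and proves (a).

\subsection{Generators of spacetime diffeomorphisms}

Let $\tau=q^{12}-V^1V^2$, which is negative by the Cauchy--Schwarz inequality. Equation (\ref{VARY}) gives $\delta_{u'}\tau\simeq0$. Hence $\{\tau,C[M]\}=MW$, where
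\begin{equation}
W=q^{-1/2}\,t^{ij}(2K_{ij}+L_Vq_{ij}),\qquad t^{ij}=\frac{\partial\tau}{\partial q_{ij}}=\tfrac12V^1V^2\,l^il^j,
\end{equation}
and $l_i=(1/V^1,-1/V^2,0)$. The tensor $t^{ij}$ has rank one and trace $-\tau$. The function $\int f\tau$ generates the canonical transformation $p^{ij}\mapsto p^{ij}-ft^{ij}$, under which
\begin{equation}\label{QUAD}
C\mapsto C-fW+\tfrac12f^2U,\qquad U=\tau^2/q>0 .
\end{equation}
The linear term follows from the bracket just computed, and the quadratic term from the kinetic part of $H$. The set $W^2>2UC$ is invariant under these transformations. On it, let
\begin{equation}
\Pi_\tau=\bigl(W-\sqrt{W^2-2UC}\,\bigr)/U
\end{equation}
be the smaller root of the polynomial (\ref{QUAD}). It transforms as $\Pi_\tau\mapsto\Pi_\tau-f$, so $\{\tau(x),\Pi_\tau(y)\}=\delta^{(3)}(x,y)$.

It also follows that $\{\Pi_\tau[N],\Pi_\tau[M]\}$ is invariant under these transformations. We may therefore evaluate it after moving to $\Pi_\tau=0$, where $C=0$ and $W>0$. For $W>0$ we have $\Pi_\tau=2C/(W+\sqrt{W^2-2UC})$, a smooth nonzero multiple of $C$. By (a), the bracket vanishes at $C=0$. Hence it vanishes identically.

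The pair $(\tau,\Pi_\tau)$ thus obeys (\ref{PAIR}). The densities $-\Pi_\tau$ and $\Pi_\tau\partial_i\tau$ then satisfy (\ref{STATIC}), without its gauge part, and act on $\tau$ as in (\ref{DELTAT}). Section 3.3 applies unchanged and gives
\begin{equation}\label{QADM}
Q[\xi]=\int\bigl(\xi^i(\tau,x)\partial_i\tau-\xi^0(\tau,x)\bigr)\Pi_\tau,\qquad\{Q[\xi],Q[\zeta]\}=Q\bigl[[\xi,\zeta]\bigr].
\end{equation}
The open set $W>0$, $W^2>2UC$ contains every solution of the constraints with $W>0$. Diagonal Bianchi I data with $K^1_1+K^2_2>0$, in the coordinate frame, are examples. This proves (b).

\subsection{The obstruction to spatial covariance}

Consider a general local combination
\begin{equation}
C'[N]=H[\nu(N)]+\vec H[\vec V(N)],
\end{equation}
where $N$ is a scalar density of any weight, and $\nu$ and $\vec V$ are linear differential operators with local coefficients. Suppose they are covariant under orientation-preserving spatial diffeomorphisms. At the flat data $q_{ij}=\delta_{ij}$, $p^{ij}=0$ on $R^3$, they commute with translations and rotations. Hence at these data
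\begin{equation}\label{FLAT}
\nu(N)=r(\Delta)N,\qquad \vec V(N)=\nabla\,s(\Delta)N,
\end{equation}
for polynomials $r$ and $s$ in the Laplacian. Regularity requires $r(0)\neq0$.

Suppose that $\{C'[N],C'[M]\}=C'[b(N,M)]$ for compactly supported $N$ and $M$, where $b$ is a bilinear differential operator with local coefficients. Write $u_N=(\nu(N),\vec V(N))$ and
\begin{equation}
y=[u_N,u_M]+\delta_{u_M}u_N-\delta_{u_N}u_M-u_{b(N,M)} .
\end{equation}
By (\ref{LEIBNIZ}), the functional $H[y^0]+\vec H[\vec y\,]$ is quadratic in the constraints. Its first variation at the flat data therefore vanishes, which says that $\partial_i\partial_jy^0=0$ and $\partial_{(i}y_{j)}=0$. Since $y$ has compact support, $y=0$ at the flat data.

Now take $N=x^1$ and $M=x^2$ near the origin. There $u_N=(r(0)x^1,s(0)\partial_1)$ and $u_M=(r(0)x^2,s(0)\partial_2)$. Each is a boost plus a translation and leaves the flat data unchanged, so the two variation terms in $y$ vanish near the origin. By (\ref{DIRAC}) and (\ref{FLAT}), the equation $\vec y=0$ becomes
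\begin{equation}
r(0)^2\,(x^1\partial_2-x^2\partial_1)=\nabla\,s(\Delta)\,b(N,M).
\end{equation}
Taking the curl gives $r(0)=0$, which proves (c). In particular, the lack of regularity found in \cite{BK} cannot be cured at flat data by any other local covariant combination.

\section{Discussion}

In the eigenframe of the CDJ matrix, the constraints of vacuum GR form the Lie algebra (\ref{RES1}). With one eigenvalue as a clock, the theory is described by the action
\begin{equation}
I=\int dt\,\Bigl(\Theta(\dot z)-\Pi[N]-\mathcal D[\vec N]-J[\eta]\Bigr),
\end{equation}
where $z$ now denotes all eighteen fields. Its seven first class constraints leave two degrees of freedom per point and realize $SO(3,C)*Diff$ off shell. The realization is the one asked for in \cite{ITA}: it is a Lie algebra homomorphism which assigns the diffeomorphism constraint to $\partial_i$ and the Hamiltonian constraint to $\partial_0$. It differs from the action on embeddings in \cite{IK}, since only the time coordinate is a phase space variable.

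The results have the following limits. Results 1 and 2 require (\ref{ADMIS}), which excludes algebraically special data, and their fundamental brackets are field dependent. They apply to Lorentzian solutions as solutions of the complex theory, and the generators need not preserve the Lorentzian reality conditions. Result 3 is real and Lorentzian, but the brackets of $C$ with $H_i$ still contain structure functions, and $H_i=0$ must be imposed in addition to the vanishing of (\ref{QADM}). We have not found a local, regular Lie algebra of all four real Lorentzian constraints.

\section{Appendix A: The clock momentum in Ashtekar variables}

We show that near $\Pi=0$ the symplectic form of $\Gamma_T$ is the pullback of the Ashtekar form by a local map. Thus $\Pi$ is a gravitational variable.

Let $(A,\psi)$ be admissible with $h=0$. Put $\upsilon=A^1\wedge A^2\wedge A^3$, and define a one-form $e$ by $F^a\wedge e=\delta^{a1}\upsilon$. The two-forms $Y^a=E^a-TF^a$ satisfy $Y^1=0$. The other two span the two-forms whose wedge product with $e$ vanishes. Hence $dT\wedge e=\gamma_2Y^2+\gamma_3Y^3$ for unique local functions $\gamma_2,\gamma_3$. For a small scalar field $s$, set
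\begin{equation}
k^a=\frac{s}{\rho}\Bigl(1,-\frac{s\gamma_2}{2},-\frac{s\gamma_3}{2}\Bigr),\qquad
\rho=1+\frac{s^2}{4}(\gamma_2^2+\gamma_3^2),\qquad \beta^a=k^ae .
\end{equation}
Then $k^ak^a=s^2/\rho$, and
\begin{equation}\label{CIRCLE}
k^aY^a+\tfrac12k^ak^a\,dT\wedge e=0 .
\end{equation}
Define new Ashtekar variables and a functional $S$ by
\begin{gather}
\bar A^a=A^a+\beta^a,\qquad \bar E^a=E^a+D(T\beta^a),\label{MAP}\\
S=\int T\,\bigl(F^a\wedge\beta^a+\tfrac12\beta^a\wedge D\beta^a\bigr).
\end{gather}
Put $\Pi=-F^a\wedge\beta^a-\frac12\beta^a\wedge D\beta^a$. Using $\beta^a\wedge\beta^b=0$ and integrating by parts, we find
\begin{equation}
\delta S=\int\Bigl[-\Pi\,\delta T+D(T\beta^a)\wedge\delta\bar A^a+\bigl(TF^a-\tfrac12dT\wedge\beta^a\bigr)\wedge\delta\beta^a\Bigr].
\end{equation}
It follows that
\begin{equation}
\int\bar E^a\wedge\delta\bar A^a=\theta+\int\Pi\,\delta T+\delta S+\int\bigl(Y^a+\tfrac12dT\wedge\beta^a\bigr)\wedge\delta\beta^a .
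\end{equation}
In the last integral write $\delta\beta^a=e\,\delta k^a+k^a\delta e$. The first part gives zero because $Y^a\wedge e=0$ and $\beta^a\wedge e=0$. The second gives zero by (\ref{CIRCLE}). Finally,
\begin{equation}
\Pi=-\rho^{-1}\bigl(s\,\upsilon+\tfrac12s^2\,e\wedge de\bigr)
\end{equation}
contains no derivatives of $s$, and can be solved algebraically for $s$ near $s=0$. So (\ref{MAP}) is a local map which reduces to the inclusion at $\Pi=0$. It pulls the Ashtekar symplectic form back to that of $\Gamma_T$, as claimed.

\end{document}
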